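\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\boA{{\cal A}}
\def\boB{{\cal B}}
\def\boH{{\cal H}}
\def\boV{{\cal V}}
\def\cqfd{\hfill$\Box$}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A direct construction of a minimal surface\\ with unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short, self-contained proof of the
following theorem of Traizet \cite{tra}.

\begin{theorem}
\label{th1}
Euclidean space $\R^3$ contains a complete, properly embedded minimal surface
whose Gaussian curvature is unbounded, and which has infinite genus, infinitely
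many catenoidal ends and exactly one limit end.
\end{theorem}

The shape of the surface is the one found by Traizet. It is an infinite stack of
nearly horizontal sheets, each joined to the next by a ring of catenoidal necks.
As one goes up, the rings get wider and the necks get smaller and more numerous.

\medskip

The proof in \cite{tra}, which is the only one we know of, adds one sheet at a
time. Its inductive step is a theorem which adds an end to a non-degenerate
surface of finite total curvature and preserves non-degeneracy. This requires
coordinates on a moduli space of branched coverings, equations matching the zeros
of the height differential with the zeros and poles of the Gauss map, and the
asymptotics of differentials on degenerating Riemann surfaces. Embeddedness comes
from a theorem of Shiffman, and the final surface from a compactness theorem.

We need none of these, and the inductive theorem is neither used nor reproved. All
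the necks are created at once, in three steps.
\begin{enumerate}
\item We glue planes by M\"obius maps and describe the surface by a pair of
spinors. These solve a {\em linear} contraction equation, and there are no zeros to
match.
\item When the rings have very different radii, the period problem splits, up to
small errors, into one explicit system for each ring. We solve all of them together by
the Schauder--Tychonoff theorem. The errors only have to be continuous, so no
period is ever differentiated.
\item Each sheet lies within a bounded distance of the graph of an explicit
logarithmic potential. Comparing these potentials by the minimum principle gives
both embeddedness and properness.
\end{enumerate}

Several ingredients come from earlier work. The force equations for the necks are
those of \cite{nosym,tra}. Encoding such equations by a polynomial goes back to
Stieltjes, and was applied to minimal surfaces by Traizet (see \cite{connor}). For
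the spinor representation, which rests on an observation of Sullivan, see Kusner
and Schmitt \cite{ks}. Differentials on glued surfaces are constructed by iteration
in \cite{nodes,gkn}, and spinors on such surfaces are studied in \cite{tz}. Morabito
and Traizet \cite{mot} glue infinitely many necks simultaneously by an implicit
function theorem in $\ell^\infty$, assuming that the number of necks per level is
bounded. Topological existence arguments are familiar in gluing constructions
\cite{kap}, and have been used for a period problem of infinite genus in \cite{mat}.
No result of these papers is used below.

\section{Main result}
Throughout the paper, $m_n=4^{n-1}$. We prove the following more precise statement.

\begin{theorem}
\label{th2}
There is a Riemann surface $\Sigma$ and a proper conformal minimal embedding
$X:\Sigma\to\R^3$ such that:
\begin{enumerate}
\item $\Sigma$ is made of sheets $\Omega_1,\Omega_2,\dots$, each of them a plane
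minus finitely many open disks, by gluing $\Omega_n$ to $\Omega_{n+1}$ along $m_n$
boundary circles.
\item The point at infinity of $\Omega_n$ is a horizontal catenoidal end. The
logarithmic growths of these ends satisfy $g_1<g_2<\cdots<0$.
\item The Gaussian curvature satisfies $|K|>m_n^2/40$ on $\Omega_n\cap\Omega_{n+1}$.
\item $X(\Sigma)$ is symmetric with respect to the planes $x_1=0$ and $x_2=0$.
\end{enumerate}
\end{theorem}

\section{Proof of theorem 1}
The surface $X(\Sigma)$ is complete because $X$ is proper, and its curvature is
unbounded by point 3. Its genus is infinite since $\Omega_n\cup\Omega_{n+1}$ has
genus $m_n-1$.

To find all its ends, exhaust $\Sigma$ by the compact sets obtained from
$\Omega_1\cup\cdots\cup\Omega_N$ by deleting the exterior of a large disk in each
sheet. The complement of such a set consists of $N$ annuli and one more component,
which contains the ends of all the higher sheets. So besides the catenoidal ends,
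which are isolated, there is exactly one end, and it is their limit.
\cqfd

\section{Proof of theorem 2}
The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. The constant
in $O_n(\cdot)$ may depend on $n$, but on nothing else.

\subsection{The parameters}
Fix a large absolute constant $C_0\geq 1000$. (The constants $C$ do not depend on
it.) Consider numbers $\Lambda_n\geq C_0m_n^2$ for $n\geq 1$, to be chosen at the
end, and put
$$R_n=\Lambda_1\cdots\Lambda_n,\qquad d_n=R_n/m_n\geq C_0m_n.$$
The necks of {\em level} $n$ are indexed by $j\in\Z/m_n\Z$. The neck $(n,j)$ has a
position $p_{nj}$ in sheet $n$, a position $q_{nj}$ in sheet $n+1$ and a complex
size $\rho_{nj}$. We write $F_n=\sum_j\rho_{nj}$ and $F_0=0$. At level 1 we take
$p_{1,0}=q_{1,0}=0$ and $\rho_{1,0}=r_1=1$.

For $n\geq 2$, write $m=m_n$ and $\omega=\exp(2\pi i/m)$, and consider the real
vector spaces
$$V_n=\{u\in\C^{\Z/m\Z}:\ u_{-j}=\overline{u_j},\ u_{j+m/2}=u_j\},\qquad
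V_n^0=\{u\in V_n:\ u_0=0\}.$$
The parameter of level $n$ is $t_n=(u,v,\lambda)\in V_n^3$, with $u_0=1$. Its
{\em central value} $t_n^0$ has all entries equal to $1$. With
$\alpha_j=\omega^ju_j$ and $\beta_j=\omega^jv_j$, we define recursively
$$p_{nj}=R_n\alpha_j,\qquad q_{nj}=R_n\overline{\beta_j},\qquad
\rho_{nj}=r_n\lambda_j,\qquad\mbox{where } r_n=\frac{F_{n-1}}{m_n-1}.$$
We restrict $t_n$ to the ball $\boB_n=\{\|t_n-t_n^0\|_\infty\leq\delta_n\}$, where
$\delta_n\leq 1/(10m_n)$ will be fixed in section \ref{section-solving}. The full
parameter $t=(t_n)$ lies in $\boB=\prod_{n\geq 2}\boB_n$, which is convex, and
compact in the product topology.

The numbers $F_n$ and $r_n$ are real, and $\gamma_n=F_n-F_{n-1}$ lies between
$0.9\,r_n$ and $1.1\,r_n$. By induction,
$$1\leq F_n\leq\sum_j|\rho_{nj}|\leq\prod_{k=2}^n\Big(1+\frac{1.1}{m_k-1}\Big)<2.$$
It follows that $r_n\geq 1/m_n$ and $r_{n+1}\leq r_n/2$, and that
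\begin{equation}
\label{eq-sizes}
\frac{0.9}{m_n}\leq\Re\rho_{nj}\leq|\rho_{nj}|\leq\min\Big(1,\frac{3}{m_n}\Big),\qquad
\gamma_n>\gamma_n-\gamma_{n+1}\geq\frac{1}{3m_n}.
\end{equation}

\subsection{Opening nodes}
The neck $(n,j)$ gives two {\em holes} of level $n$. Each hole $e$ has a center
$c_e$ and a signed size $\rho_e$. The lower hole is in the $n$-th copy of $\C$ and
has $(c_e,\rho_e)=(p_{nj},-\rho_{nj})$. The upper hole is in the $(n+1)$-th copy and
has $(c_e,\rho_e)=(q_{nj},\rho_{nj})$. We write $e^*$ for the other hole of the same
neck, and $d_e=d_n$. The center $c_e$ is at distance at least $d_e$ from the other
centers in its plane. Sums over holes always run over a single plane, so
$\sum_e|\rho_e|\leq 4$.

Let $\Omega_n$ be the $n$-th plane minus the disks $|z-c_e|<|\rho_e|$. Put
$$\xi_e(z)=\frac{\rho_e}{z-c_e},\qquad z^*=c_{e^*}+\rho_e\,\xi_e(z).$$
We define $\Sigma$ by identifying each point $z$ of the circle $|\xi_e|=1$ with the
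point $z^*$ of the circle $|\xi_{e^*}|=1$. The M\"obius map $z\mapsto z^*$ is the
change of chart across this circle. Note that
\begin{equation}
\label{eq-chart}
\xi_e(z)\,\xi_{e^*}(z^*)=-1,\qquad dz^*=-\xi_e^2\,dz.
\end{equation}
For $2\leq\ell\leq d_n/2$, let $N_{nj}(\ell)\subset\Sigma$ be the annulus around the
neck $(n,j)$ given by $|z-c_e|\leq\ell$ and $|z^*-c_{e^*}|\leq\ell$.

\subsection{The spinors}
If $a$ and $b$ are holomorphic functions with no common zero, then
\begin{equation}
\label{eq-weierstrass}
\Big(\int\eta,\ 2\Re\int ab\,dz\Big)\in\C\times\R,\qquad
\eta=a^2dz-\overline{b^2dz},
\end{equation}
is locally a conformal minimal immersion. Indeed it is the Weierstrass formula
$\Re\int(a^2-b^2,-i(a^2+b^2),2ab)\,dz$.

Let $\boA$ be the space of continuous maps from the closed unit disk to $\C^2$ which
are holomorphic inside, with the sup norm. Given $f_e\in\boA$ for every hole $e$, we
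define on each sheet
$$s=(a,b)=(1,0)+\sum_e\xi_e\,f_e(\xi_e).$$
Let $E_e$ be the same expression with the term of the hole $e$ omitted. It is
holomorphic in the disk $|z-c_e|\leq d_e/2$, where
$\sum_{e'\neq e}|\xi_{e'}|\leq 8/d_e$. Let $J(a,b)=(-b,a)$.

\begin{lemma}
\label{lemma-spinor}
For each $t\in\boB$ there is a unique bounded family $(f_e)$ in $\boA$ such that
\begin{equation}
\label{eq-linear}
f_e(\xi)=JE_{e^*}(c_{e^*}+\rho_e\xi)\qquad\mbox{for every hole $e$.}
\end{equation}
Each $f_e$ depends continuously on $t$. We have $|f_e|\leq 2$,
\begin{equation}
\label{eq-estimate}
|f_e-(0,1)|\leq\frac{16}{d_e},\qquad
|E_e(z)-(1,0)|\leq\frac{16}{d_e}\quad\mbox{for } |z-c_e|\leq\frac{d_e}{2}.
\end{equation}
On each sheet, $s(\overline z)=\overline{s(z)}$, the function $a$ is even and $b$ is odd.
\end{lemma}
Proof: the right side of \eqref{eq-linear} is an affine map of the Banach space of
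bounded families. Its constant term is $(0,1)$ and its linear part has norm at most
$8/d_1\leq\frac12$. So it has a unique fixed point, of norm at most $2$, and
\eqref{eq-estimate} follows. The iterates starting from $0$ converge uniformly in
$t$, and each component of each iterate is continuous in $t$. Hence so is $f_e$.

The maps $z\mapsto\overline z$ and $z\mapsto -z$ send a hole $e$ to holes
$\overline e$ and $-e$, of signed sizes $\overline{\rho_e}$ and $\rho_e$. Let
$S(a,b)=(a,-b)$, so that $SJ=-JS$. The families
$\overline{f_{\overline e}(\overline\xi)}$ and $-Sf_{-e}(-\xi)$ also solve
\eqref{eq-linear}, and uniqueness gives the symmetries.
\cqfd

\medskip

On a sheet we have $\sum_e|\xi_e|\leq 2$. So $|s|\leq 5$ and $|a-1|\leq 32/d_1$, and
in particular $a$ has no zero. Near a hole, \eqref{eq-linear} says that
\begin{equation}
\label{eq-neck}
s(z)=E_e(z)+\xi_e(z)\,JE_{e^*}(z^*).
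\end{equation}
This extends $s$ holomorphically across the circle, to all of $N_{nj}(d_n/2)$. Let
$s^*=(a^*,b^*)$ be the value at $z^*$ of the function $s$ of the other sheet. From
\eqref{eq-neck} for $e$ and $e^*$, together with \eqref{eq-chart} and $J^2=-1$, we get
$s=\xi_eJs^*$. Therefore
\begin{equation}
\label{eq-match}
a^2dz=-b^{*2}dz^*,\qquad b^2dz=-a^{*2}dz^*,\qquad ab\,dz=a^*b^*dz^*.
\end{equation}
So on crossing a neck, $ab\,dz$ is unchanged and $\eta$ becomes $\overline\eta$.

\subsection{The equations}
For a function $\varphi$ on the circle $|\xi_e|=1$, let $\langle\varphi\rangle_e$ be
its mean value, and let $\Res_e\varphi=\frac{1}{2\pi i}\oint_e\varphi\,dz$, the circle
being oriented counterclockwise. By \eqref{eq-estimate}, $s=(1,\xi_e)+O(1/d_e)$ on
this circle, so
\begin{equation}
\label{eq-residues}
|\Res_ea^2|+|\Res_eb^2|+|\Res_e(ab)-\rho_e|\leq C|\rho_e|/d_e.
\end{equation}
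If $\varphi$ is holomorphic on $\Omega_n$ and vanishes at infinity, we define a
single-valued function on $\Omega_n$ by
$$I\varphi(z)=\sum_e\Res_e\varphi\,\log|z-c_e|
+\sum_e\frac{1}{2\pi i}\oint_e\varphi(\zeta)\log\Big(1-\frac{\zeta-c_e}{z-c_e}\Big)d\zeta.$$
Cauchy's formula gives
\begin{equation}
\label{eq-dI}
d(I\varphi)=\varphi\,dz-i\sum_e\Res_e\varphi\;d\arg(z-c_e).
\end{equation}
The means of $|\log(1-\xi)|$ on the circles $|\xi|=\mbox{const}\leq 1$ are bounded, so
\begin{equation}
\label{eq-I}
I\varphi(z)=\sum_e\Res_e\varphi\,\log|z-c_e|+O(\sup|\varphi|).
\end{equation}
Our candidates for the horizontal and vertical coordinates on $\Omega_n$ are
$$w_n=z+I(a^2-1)-\overline{I(b^2)},\qquad h_n=2\Re I(ab).$$
By lemma \ref{lemma-spinor}, $w_n$ commutes with $z\mapsto\overline z$ and
$z\mapsto -z$, while $h_n$ is invariant under both.

Let $e$ be the lower hole of the neck $(n,j)$. The gluing reverses the orientation of
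the circle, so \eqref{eq-match} gives
$$\Res_ea^2=\Res_{e^*}b^2,\quad\Res_eb^2=\Res_{e^*}a^2,\quad
\kappa_{nj}:=\Res_{e^*}(ab)=-\Res_e(ab).$$
We define
\begin{align*}
\boH^A_j&=\Res_eb^2+\overline{\Res_{e^*}b^2},&
\boV^A_j&=\Im\kappa_{nj},\\
\boH^B_j&=\overline{\langle w_{n+1}\rangle_{e^*}}-\langle w_n\rangle_e,&
\boV^B_j&=\langle h_n\rangle_e-\langle h_{n+1}\rangle_{e^*}.
\end{align*}
These are continuous functions of $t$. The period problem is the system
\begin{equation}
\label{eq-period}
\boH^A_j=\boV^A_j=\boH^B_j=0,\qquad\boV^B_j=\boV^B_0\qquad\mbox{for every neck $(n,j)$.}
\end{equation}

Assume that \eqref{eq-period} holds. By \eqref{eq-dI}, the first two equations give
$dw_n=\eta$ and $dh_n=2\Re(ab\,dz)$ on every sheet. By \eqref{eq-match}, the
differences $\overline{w_{n+1}}-w_n$ and $h_n-h_{n+1}$ are then constant on each
circle of level $n$. By the last two equations, the first difference is zero and the
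second does not depend on $j$. Hence there are constants $H_n$ such that
$$X=\left\{\begin{array}{ll}
(w_n,\ h_n+H_n)&\mbox{on $\Omega_n$, $n$ odd,}\\
(\overline{w_n},\ h_n+H_n)&\mbox{on $\Omega_n$, $n$ even}
\end{array}\right.$$
is well defined on $\Sigma$. Up to a reflection, it is given by
\eqref{eq-weierstrass} near every point, including the points of the circles. So $X$
is a conformal minimal immersion, and it satisfies point 4 of theorem \ref{th2}.

\subsection{Solving the equations}
\label{section-solving}
At level 1, the equations hold by symmetry: the holes are centered at $0$, $b^2$ is
even, $w_1$ and $w_2$ are odd, and $\kappa_{1,0}$ is real. At a level $n\geq 2$, they
are equivalent to $\Phi_n(t)=0$, where
$$\Phi_n=\left(\frac{\boV^B_j-\boV^B_0}{4r_n\log R_n}+i\,\frac{\boV^A_j}{r_n},\quad
\frac{\omega^{-j}}{R_n}\boH^B_j,\quad
\frac{\omega^jR_n}{2r_n^2}\boH^A_j\right)_{j\in\Z/m\Z}.$$
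Changing $j$ to $-j$ conjugates $\kappa_{nj}$, $\boH^A_j$ and $\boH^B_j$ and preserves
$\boV^B_j$. Changing $j$ to $j+m/2$ reverses the signs of $\boH^A_j$ and $\boH^B_j$
and preserves $\kappa_{nj}$ and $\boV^B_j$. So $\Phi_n$ takes its values in
$V_n^0\times V_n\times V_n$, which is also the space where $t_n-t_n^0$ lies. The same
is true of the explicit map
$$G_n(t_n)=\left(\lambda_j-\lambda_0,\ \ v_j-u_j,\ \
\omega^j\sum_{k\neq j}\Big(\frac{\lambda_j\lambda_k}{\alpha_j-\alpha_k}
+\frac{\overline{\lambda_j\lambda_k}}{\beta_j-\beta_k}\Big)
-\frac{(m-1)\lambda_j}{u_j}\right)_j.$$

\begin{lemma}
\label{lemma-limit}
Fix $n\geq 2$. When $\min(\Lambda_{n-1},\Lambda_n,\Lambda_{n+1})\to\infty$, we have
$\Phi_n(t)=G_n(t_n)+o(1)$, uniformly with respect to $t\in\boB$ and to the other
$\Lambda_k$.
\end{lemma}
Proof: recall that $1/m_n\leq r_n\leq 1$. Let $e$ be either hole of the neck $(n,j)$,
and let $w,h$ be the coordinates on its sheet. For a hole $e'$ of this sheet,
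$$\langle\log|z-c_{e'}|\rangle_e=O_n(1)+\left\{\begin{array}{ll}
0&\mbox{if $e'=e$,}\\
\log R_{n+1}&\mbox{if $e'$ has level $n+1$,}\\
\log R_n&\mbox{otherwise.}\end{array}\right.$$
We insert this in \eqref{eq-I} and use \eqref{eq-residues}.
\begin{itemize}
\item Up to a term independent of $j$, we have
$\langle h\rangle_e=-2\Re\Res_e(ab)\log R_n+O_n(1)$. Hence
$$\boV^B_j-\boV^B_0=4\Re(\kappa_{nj}-\kappa_{n0})\log R_n+O_n(1).$$
Since $\kappa_{nj}=r_n\lambda_j+o(1)$ and $\lambda_0$ is real, this gives the first
component.

\item Since $(\log R_{n+1})/d_{n+1}\leq m_{n+1}$, we have
$\langle w\rangle_e=c_e+O_n(\log R_n)$. Hence
$\boH^B_j=R_n(\beta_j-\alpha_j+o(1))$, which gives the second component.
\end{itemize}
For the third, write $b=E+\xi_ef(\xi_e)$, where $E$ and $f$ are the second components
of $E_e$ and $f_e$. The function $E^2$ is holomorphic inside the circle, while
$(\xi_ef)^2$ is holomorphic outside and vanishes to second order at infinity. So
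$\Res_eb^2=2\Res_e(E\,\xi_ef)$. On the circle, \eqref{eq-estimate} and the bound
$R_n\sum_{e'\neq e}|\xi_{e'}|\leq 8m_n$ give
$$f=1+o(1),\qquad R_nE=\sum_{e'\neq e}\frac{R_n\rho_{e'}}{c_e-c_{e'}}+o(1)=O_n(1).$$
Therefore
$$\frac{R_n}{2r_n^2}\Res_eb^2
=\frac{R_n}{r_n^2}\sum_{e'\neq e}\frac{\rho_e\rho_{e'}}{c_e-c_{e'}}+o(1).$$
The holes of level $n+1$ contribute $o(1)$. The holes of level $n-1$ have centers
$o(R_n)$ and total size $F_{n-1}=(m-1)r_n$. So up to $o(1)$, the right side equals
$$\sum_{k\neq j}\frac{\lambda_j\lambda_k}{\alpha_j-\alpha_k}-\frac{(m-1)\lambda_j}{\alpha_j}
\qquad\mbox{or}\qquad
\sum_{k\neq j}\frac{\lambda_j\lambda_k}{\overline{\beta_j}-\overline{\beta_k}},$$
according to whether $e$ is the lower or the upper hole.
\cqfd

\begin{proposition}
\label{prop-solve}
One can fix the radii $\delta_n$ and find numbers $\Lambda_n^0$ such that
\eqref{eq-period} has a solution $t\in\boB$ whenever $\Lambda_n\geq\Lambda_n^0$ for
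all $n$.
\end{proposition}
Proof: we check in appendix \ref{appendixA} that $G_n(t_n^0)=0$ and that
$A_n=dG_n(t_n^0)$ is invertible. Fix $\delta_n\leq 1/(10m_n)$, depending only on $n$,
such that
$$\|t_n-A_n^{-1}G_n(t_n)-t_n^0\|_\infty\leq\delta_n/2\qquad\mbox{on $\boB_n$.}$$
By lemma \ref{lemma-limit}, $\|A_n^{-1}(\Phi_n-G_n)\|_\infty\leq\delta_n/2$ on $\boB$
as soon as $\Lambda_{n-1}$, $\Lambda_n$ and $\Lambda_{n+1}$ exceed a number depending
only on $n$. Altogether this imposes at most three lower bounds on each $\Lambda_n$.
When they hold,
$$t\mapsto\big(t_n-A_n^{-1}\Phi_n(t)\big)_{n\geq 2}$$
is a continuous map from $\boB$ to itself. The Schauder--Tychonoff theorem \cite{tych}
states that a continuous self-map of a non-empty compact convex subset of a Hausdorff
locally convex space has a fixed point. At a fixed point, every $\Phi_n$ vanishes.
\cqfd

\subsection{The ends and the necks}
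From now on, $t$ is a solution of \eqref{eq-period}. Then $\kappa_{nj}$ is real. As
$C_0$ is large, \eqref{eq-sizes} and \eqref{eq-residues} give
\begin{equation}
\label{eq-kappa}
\frac{1}{2m_n}\leq\kappa_{nj}\leq 2|\rho_{nj}|,\qquad\sum_j\kappa_{nj}=F_n+O(1/d_n).
\end{equation}
On each sheet, $b^2$ vanishes to second order at infinity, so $\sum_e\Res_eb^2=0$. The
equations $\boH^A=0$ then give $\sum_e\Res_ea^2=0$. Hence, when $z\to\infty$ in
$\Omega_n$,
$$w_n=z+o(1),\qquad h_n=g_n\log|z|+o(1),\qquad
g_n=2\sum_j\kappa_{n-1,j}-2\sum_j\kappa_{nj},$$
the first sum being empty if $n=1$. We have $g_n=-2\gamma_n+O(1/(C_0m_n))$. As $C_0$
is large, \eqref{eq-sizes} gives $g_n<g_{n+1}<0$. So the end is catenoidal with
logarithmic growth $g_n$, and point 2 of theorem \ref{th2} holds. Point 3 comes from
the next lemma.

\begin{lemma}
\label{lemma-neck}
Let $n\geq 1$ and $\ell\geq 2$. If $d_n$ exceeds a number depending only on $n$ and
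$\ell$, then $X$ is injective on each $N_{nj}(\ell)$, and $|K|>m_n^2/40$ on the circles
of level $n$.
\end{lemma}
Proof: otherwise there is a sequence of counterexamples with $j$ fixed,
$d_n\to\infty$ and $\rho_{nj}\to\rho$. The number $\rho$ is also the limit of
$\kappa_{nj}$, so it is real, and $0<\rho\leq 3/m_n$. Use the coordinate
$\zeta=1/\xi_e$, where $e$ is the upper hole. Then $N_{nj}(\ell)$ stays in a fixed
compact subset of $\C\setminus\{0\}$. By \eqref{eq-estimate} and \eqref{eq-neck}, $s$
converges to $(1,1/\zeta)$ locally uniformly in $\C\setminus\{0\}$. So up to isometries
of $\R^3$, $X$ converges smoothly on compact sets to
$$\zeta\mapsto\rho\,\big(\zeta+1/\overline\zeta,\ 2\log|\zeta|\big).$$
This is an embedded catenoid, with $|K|=1/(4\rho^2)\geq m_n^2/36$ on $|\zeta|=1$.
Embeddings of a compact annulus form a $C^1$-open set, so we have a contradiction.
\cqfd

\subsection{Embeddedness}
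Write $X=(W,x_3)$ with $W\in\C$. It remains to make $X$ injective and proper.

\medskip

{\em The horizontal coordinate.} Outside the disks $|z-c_e|<100$ of a sheet, we have
$|s-(1,0)|\leq 0.08$, so $|dw_n-dz|\leq\frac15|dz|$. Two points $z,z'$ outside these
disjoint disks can be joined outside them by a path of length at most
$\frac\pi2|z-z'|$: follow the segment, replacing chords by arcs. Any other point of the
sheet can be moved radially out of its disk, which changes $w_n$ by $O(1)$. So for all
$z,z'\in\Omega_n$,
\begin{equation}
\label{eq-lipschitz}
|w_n(z)-w_n(z')-(z-z')|\leq\tfrac12|z-z'|+C,
\end{equation}
and $C$ can be omitted if both points are outside the disks. Let $Z_{nj}$ be the value
of $W$ at some point of the circle of the neck $(n,j)$. If $e$ is either hole of this
neck and $z$ is in the sheet of $e$, then
\begin{equation}
\label{eq-distance}
\tfrac12|z-c_e|-C\leq|W(z)-Z_{nj}|\leq\tfrac32|z-c_e|+C.
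\end{equation}

{\em The height.} Let $\log^+=\max(\log,0)$. Define on all of $\C$
$$L_n(w)=2\sum_j\kappa_{nj}\log^+|w-Z_{nj}|,\qquad U_n=L_{n-1}-L_n+H_n,$$
with $L_0=0$. Each $L_n$ is continuous and subharmonic. We claim that
\begin{equation}
\label{eq-height}
x_3=U_n(W)+O(1)\qquad\mbox{on $\Omega_n$.}
\end{equation}
Indeed, start from \eqref{eq-I} with $\varphi=ab$. Replacing $\log|z-c_e|$ by
$\log^+|z-c_e|$ affects at most one term, by $O(|\rho_e\log|\rho_e||)=O(1)$. Replacing
this in turn by $\log^+$ of the distance from $W(z)$ to the corresponding point $Z$
costs $O(1)$ in total, by \eqref{eq-distance} and \eqref{eq-kappa}.

\medskip

{\em The gap between two sheets.} Consider
$$D_n=U_{n+1}-U_n=2L_n-L_{n-1}-L_{n+1}+\mbox{constant}.$$
Let $\ell_n\geq 2$ be an increasing sequence, and let $\Delta_{nj}$ be the disk
$|w-Z_{nj}|\leq\ell_n$. Assume that each $d_n$ is large in terms of $\ell_n$. Then by
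\eqref{eq-distance}, $Z_{nj}$ is at distance more than $2\ell_n$ from all other points
$Z$ of levels $n-1$, $n$ and $n+1$. In particular, disks of equal or consecutive levels
are disjoint. On $\Delta_{nj}$, the logarithms in $D_n$ which come from the other necks
differ from their values at $Z_{nj}$ by at most $\log 2$. Moreover
$D_n(Z_{nj})=O(1)$ by \eqref{eq-height}, because the circle lies in both sheets. Hence
\begin{equation}
\label{eq-gap}
D_n(w)=4\kappa_{nj}\log^+|w-Z_{nj}|+O(1)\qquad\mbox{on $\Delta_{nj}$.}
\end{equation}
Let $C_1\geq 1$ be an absolute constant which bounds the errors in \eqref{eq-height}
and \eqref{eq-gap}. It does not depend on the $\ell_n$, so we may take
$\ell_n=\exp(3C_1m_n)$. By \eqref{eq-kappa}, $D_n\geq -C_1$ on the disks $\Delta_{nj}$
and $D_n\geq 5C_1$ on their boundaries. Outside these disks, $D_n$ is superharmonic, and
it tends to $+\infty$ at infinity because $g_{n+1}>g_n$. By the minimum principle,
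\begin{equation}
\label{eq-adjacent}
U_{n+1}-U_n\geq 5C_1\qquad\mbox{outside }\textstyle\bigcup_j\Delta_{nj}.
\end{equation}
No point lies in disks of two consecutive levels, so $D_n+D_{n+1}\geq 4C_1$ everywhere.
Summing, we obtain on all of $\C$
\begin{equation}
\label{eq-far}
U_k-U_n\geq\Big(4\Big\lfloor\frac{k-n}{2}\Big\rfloor-1\Big)C_1\geq 3C_1
\qquad\mbox{for $k\geq n+2$.}
\end{equation}

{\em Conclusion.} Suppose that $X(z)=X(z')$ for two distinct points $z\in\Omega_n$ and
$z'\in\Omega_k$, with $k\geq n$. By \eqref{eq-height}, $|U_k-U_n|\leq 2C_1$ at the point
$W(z)$. So $k\leq n+1$ by \eqref{eq-far}.
\begin{itemize}
\item If $k=n+1$, then $W(z)$ lies in some $\Delta_{nj}$ by \eqref{eq-adjacent}. By
\eqref{eq-distance}, both points lie in $N_{nj}(2\ell_n+C)$.
\item If $k=n$, then by \eqref{eq-lipschitz}, $|z-z'|\leq C$ and one of the two points is
within distance $100$ of a center.
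\end{itemize}
In both cases, $z$ and $z'$ lie in a common annulus $N_{ij}(2\ell_i+C_2)$, where $C_2$ is
an absolute constant.

We now choose each $\Lambda_n\geq\Lambda_n^0$ so large that $d_n\geq\Lambda_n/m_n$ meets
the requirement made before \eqref{eq-gap}, and that lemma \ref{lemma-neck} applies with
$\ell=2\ell_n+C_2$. These are lower bounds depending only on $n$. Let $t$ be given by
proposition \ref{prop-solve}. Then lemma \ref{lemma-neck} excludes the points $z,z'$
above, so $X$ is injective.

Finally, by \eqref{eq-far}, $U_n\to+\infty$ locally uniformly. By \eqref{eq-height}, a
compact subset of $\R^3$ therefore meets the images of only finitely many sheets. On each
sheet, $X$ is proper by \eqref{eq-lipschitz}. So $X$ is a proper injective immersion, and
theorem \ref{th2} is proved.
\cqfd

\appendix
\section{A polynomial computation}
\label{appendixA}
\begin{lemma}
For $n\geq 2$, we have $G_n(t_n^0)=0$, and $dG_n(t_n^0)$ is an automorphism of
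$V_n^0\times V_n\times V_n$.
\end{lemma}
Proof: the first two components of $G_n$ are linear. They vanish exactly when $v=u$ and
all $\lambda_j$ equal the real number $\lambda_0$. This affine subspace contains $t_n^0$,
and the kernel of $dG_n(t_n^0)$ is tangent to it, so we restrict $G_n$ to it. Let
$$P(z)=\prod_j(z-\alpha_j),\qquad Q(z)=\lambda_0\,zP''(z)-(m-1)P'(z).$$
Since $P''(\alpha_j)/P'(\alpha_j)=\sum_{k\neq j}2/(\alpha_j-\alpha_k)$, the third
component of $G_n$ is
$$\frac{\lambda_0\,Q(\alpha_j)}{u_j\,P'(\alpha_j)}.$$
At the central value, $P=z^m-1$ and $Q$ is identically zero. So $G_n(t_n^0)=0$.

Denote by a dot the derivative along a vector of the kernel, and write
$\dot P=\sum_{k<m}\mu_kz^k$. The polynomial
$$\dot Q=m(m-1)\dot\lambda_0\,z^{m-1}+\sum_{k=1}^{m-1}k(k-m)\mu_kz^{k-1}$$
has degree less than $m$ and vanishes at the $m$ points $\omega^j$, so it is zero. Hence
$\dot\lambda_0=0$ and $\dot P$ is constant. The normalization $u_0=1$ gives
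$\dot P(1)=0$, so $\dot P=0$. The roots of $P$ are simple, so $\dot u=0$, and the kernel
is trivial.
\cqfd

\end{document}
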